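# A short proof of the semigroup identities of triangular tropical matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Izhakian's identities for upper triangular tropical matrices by one rearrangement of a walk, with no induction, case analysis or matrix computation. The same lemma gives an identity of length $2n(2n-1)$ for $n\times n$ matrices. The 2013 wording of the theorem is known to contain an error. We prove the corrected theorem, and show that the original wording is true exactly when $n\le 3$.

## 1. Results and earlier work

Let $U_n$ be the monoid of $n\times n$ matrices over $\mathbb R\cup\{-\infty\}$ with $-\infty$ below the diagonal, under the product
$$(AB)_{ij}=\max_k\,(A_{ik}+B_{kj}).$$
Since $(AB)_{ii}=A_{ii}+B_{ii}$, the matrices $AB$ and $BA$ have the same diagonal. A *factor* of a word is a block of consecutive letters.

**Theorem 1.** *Let $w$ be a word in $x,y$ that has every word of length $n-1$ as a factor. Then*
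$$w\,x\,w=w\,y\,w \tag{1}$$
*whenever $x,y$ are replaced by matrices of $U_n$ with the same diagonal. In particular, substituting $x=ab$ and $y=ba$ in (1) gives a nontrivial semigroup identity of $U_n$.*

**Theorem 2.** *Let $n\ge2$, and let $X,Y\in U_n$ have the same diagonal. Then*
$$(X^{n-1}Y)^{n-1}\,X^{n}\,(X^{n-1}Y)^{n-1}=(X^{n-1}Y)^{2n-1}.$$
*In particular, $X=AB$ and $Y=BA$ give a nontrivial identity of $U_n$ with $2n(2n-1)$ letters on each side.*

### Earlier work

Izhakian and Margolis [6] found an identity for $U_2$. Theorem 1 is the main theorem of Izhakian [4, Theorems 4.8 and 4.10], in corrected form. The original asks $w$ to contain only those words of length $n-1$ that avoid $xxx$ and $yyy$. As recorded in [3, §1], some of the resulting identities are false, and corrections were given by Izhakian [5] and Taylor [9].

The corrected theorem, as stated in [1, Corollary 2.2], is the identity in Theorem 1 under the extra hypothesis that $wxw$ and $wyw$ avoid $x^n$ and $y^n$. We do not need that hypothesis. I know [5] and [9] only through later accounts, and claim no priority for removing it.

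There are two established approaches.

* **Walks.** Izhakian [4, Lemma 4.7] cuts an optimal walk into five pieces and re-embeds a subword in truncated copies of $w$. He then treats three cases, according to where the heaviest loop lies.
* **Induction on $n$.** The shortest earlier existence proofs I know of are Okniński's [8] and its variant by Cain, Klein, Kubat, Malheiro and Okniński [2, §4]. The latter expands the corner entries of two fivefold products and compares them in four cases. It gives one identity, of length $2\cdot5^{n-1}$, and does not give the family (1).

Daviaud, Johnson and Kambites [3] also characterize the identities of $U_n$ by equalities of tropical polynomial functions.

### What is new

The first contribution is the proof in Section 2, which uses no outside result. The idea of replacing loops by a heaviest one comes from [4] and is standard in max-plus algebra. The new step is to apply it to exactly $|w|+1$ successive loops, selected by counting. This number is the shift between the two copies of $w$, so every other step lands on a suitable letter. It also exceeds half the length of the word, so the loops cover the middle letter.

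The second contribution is Theorem 2. To my knowledge, all earlier identities for $U_n$ have length exponential in $n$.

Section 4 settles the original wording. It is not needed for either theorem.

## 2. Proof of Theorem 1

Order matrices entrywise. Multiplication preserves this order. For $Z_1,\dots,Z_L\in U_n$, the entry $(Z_1\cdots Z_L)_{ij}$ is the largest *weight*
$$\sum_{t=1}^L (Z_t)_{v_{t-1}v_t}$$
of a *walk* $i=v_0\le v_1\le\dots\le v_L=j$. We say that step $t$ *reads* $Z_t$. It is a *loop* if $v_{t-1}=v_t$, and a *jump* otherwise. A walk has at most $n-1$ jumps. If the $Z_t$ all have the same diagonal, the weight of a loop does not depend on what it reads.

**Lemma.** *Let $S\subseteq U_n$ be a set of matrices with a common diagonal, and let $D$ have this diagonal and $-\infty$ elsewhere. Let $w$ be a word over $S$ that has every word of length at most $n-1$ over $S$ as a factor, and let $W$ be its product. Then $WZW=WDW$ for every $Z\in S$.*

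*Proof.* Since $Z\ge D$, we have $WZW\ge WDW$. For the converse, take any walk reading $wZw$. It suffices to find one with the same endpoints, and at least the same weight, whose middle step is a loop.

The jumps read a word $u$ of length at most $n-1$, so we can write $w=puq$. Put $m=|w|+1$. The walk has $2|w|+1-|u|\ge |p|+m$ loops. Number them in order, and change the walk as follows.

> Among the loops numbered $|p|+1,\dots,|p|+m$, choose a heaviest one. Replace it by $m$ copies of itself, and delete the other $m-1$.

The new walk has the same length, endpoints and sequence of jumps. The total weight of its loops has not decreased.

The number of loops before the $r$th jump is either unchanged or has become $|p|$ or $|p|+m$. So if this jump has moved, it is now at position $|p|+r$ or $m+|p|+r$. These are the positions of the $r$th letter of $u$ in the two copies of $u$ in
$$wZw=p\,u\,q\;Z\;p\,u\,q .$$
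Thus every jump reads the same letter as before and keeps its weight.

Finally, the new walk has $m$ consecutive loops among its $2m-1$ steps, so its middle step is a loop. ∎

Now let $w$ be as in Theorem 1. It also contains all words of length less than $n-1$. For $X,Y$ with the same diagonal, the Lemma with $S=\{X,Y\}$ gives
$$WXW=WDW=WYW.$$
This applies to $X=AB$ and $Y=BA$. The resulting identity is nontrivial, because one side has $ab$ in the middle and the other has $ba$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Apply the Lemma with $S=\{X\}$ and $w=X^{n-1}$. For any $X,Y\in U_n$ with the same diagonal, it gives
$$X^{2n-1}=X^{n-1}DX^{n-1}\le X^{n-1}YX^{n-1}. \tag{2}$$
Put $P=X^{n-1}Y$ and $Q=X^n$. Multiplying (2) on the right by $Y$ gives $QP\le P^2$. The matrices $P$ and $Q$ have the same diagonal, so (2) also applies to them. Hence
$$P^{2n-1}\le P^{n-1}QP^{n-1}\le P^{2n-1},$$
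which is the required equality. Its two sides are words of length $n(2n-1)$ in $X,Y$ that differ in exactly one letter. They therefore remain distinct after the substitution $X=AB$, $Y=BA$. ∎

**The Fibonacci bound.** In [4, §5] the uncorrected theorem is used to claim an identity of length at most $8nF_{n-1}+2$, where $F_k$ is the $k$th Fibonacci number. Identities this short do exist. For $n\ge4$ we have $4F_{n-1}\ge4(n-2)\ge2n-1$, so Theorem 2 supplies one. For $n=2$ and $n=3$, Theorem 1 with $w=xy$ and $w=xxyyx$ gives lengths $10\le18$ and $22\le26$.

**Plactic monoids.** Johnson and Kambites [7] proved that the plactic monoid of rank $r$ satisfies every identity of $U_d$, where $d=\lfloor r^2/4\rfloor+1$. By Theorem 2, it satisfies a nontrivial identity of length $O(r^4)$.

## 4. The original wording

Call a word in $x,y$ *admissible* if it avoids $xxx$ and $yyy$. Consider the following statement.

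> $T(n,\ell)$: If $wxw$ and $wyw$ are admissible, and $w$ has every admissible word of length $\ell$ as a factor, then $U_n$ satisfies (1) with $x=ab$ and $y=ba$.

The 2013 wording is $T(n,n-1)$. The next result proves it in every dimension in which it is true. It also shows that the restriction to admissible words can be kept if $\ell$ is increased.

**Proposition.**

1. *$T(n,n-1)$ is true for $n\le3$.*
2. *$T(n,n-1)$ is false for every $n\ge4$.*
3. *$T(n,2n-3)$ is true for every $n\ge2$.*

*In parts 1 and 3, equation (1) holds for any two matrices of $U_n$ with the same diagonal.*

*Proof of 1.* Every word of length at most $2$ is admissible, so Theorem 1 applies.

*Proof of 2.* We use a diagonal matrix to distinguish $AB$ from $BA$, as in [1, Lemma 2.1]. Let $X$ have diagonal $(0,-1,\dots,-1,0)$, entries $X_{i,i+1}=0$, and $-\infty$ elsewhere. Let $A$ be diagonal with $A_{ii}=-ni$, and let $B_{ij}=X_{ij}+ni$. Then $AB=X$, and $Y=BA$ differs from $X$ only in that $Y_{i,i+1}=-n$.

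Put $k=n-1$. For a word $v$, let $g(v)$ be the least number of $y$'s in a factor of $v$ containing at least $k$ letters $x$. A walk of finite weight from $1$ to $n$ reading $v$ has $k$ jumps. It loses $1$ for each loop between its first and last jump, and loses $n$ for each jump reading $y$. So the best walk whose jumps all read $x$ has weight $-g(v)$, and any walk with a jump reading $y$ has weight at most $-n$. Thus (1) fails in the $(1,n)$ entry whenever
$$g(wxw)<\min\{n,\ g(wyw)\}. \tag{3}$$

For $n=4$, take $w=xyxyyxxy$, the word used in [4, Examples 4.9 and 4.11]. The word $wxw$ contains $xxyx$ but not $xxx$, so $g(wxw)=1$. In $wyw$ the letter $x$ occupies positions $1,3,6,7,10,12,15,16$, so $g(wyw)=2$. The two $(1,4)$ entries are $-1$ and $-2$.

For general $n\ge4$, let $xxs$ be the shortest prefix of $xxyxxy\cdots$ containing $k$ letters $x$. It contains $c=\lfloor (k-1)/2\rfloor$ letters $y$, and $s$ begins with $yx$ and ends with $x$. List the admissible words of length $k$, and delete their leading and trailing $y$'s to obtain $v_1,\dots,v_M$. Put
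$$w=s\;yy\,v_1\,yy\,v_2\cdots yy\,v_M\,yy\;x .$$
This word satisfies the hypotheses of $T(n,n-1)$. Since $wxw$ contains $xxs$, we have $g(wxw)\le c<n$.

Now take $k$ successive occurrences of $x$ in $wyw$, and consider the $k-1$ gaps between them. No two adjacent gaps are empty, so at least $c$ gaps are nonempty. Moreover, some gap is $yy$, because each of $s,v_1,\dots,v_M$ has fewer than $k$ letters $x$ and the middle $y$ is followed by another $y$. Hence $g(wyw)\ge c+1$, and (3) holds.

*Proof of 3.* Take a walk reading $wxw$ or $wyw$. Mark each jump and label it with the letter it reads. Whenever two successive jumps read the same letter and are not adjacent steps, also mark one loop between them and label it with the other letter.

The labels form a word $u$ of length at most $2n-3$. The label of a marked loop differs from both its neighbours. So three equal consecutive labels would come from three adjacent jumps reading the same letter, which is impossible. Hence $u$ is admissible. It extends to an admissible word of length $2n-3$, so we can write $w=puq$.

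Now perform the rearrangement of the Lemma, numbering only the unmarked loops. There are again $2|w|+1-|u|$ of them. The $r$th marked step either stays in place or lands on the $r$th letter of a copy of $u$. So every jump keeps its weight, as does every marked loop, and the middle step becomes a loop. As before, $WXW=WDW=WYW$. ∎
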